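\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,theorem}

\newcommand{\QCBZ}{\mathsf{QCB_0}}
\newcommand{\CBZ}{\mathsf{CB_0}}
\newcommand{\QTE}{\mathsf{QTE}}
\newcommand{\Pomega}{{P\hspace*{-1pt}\omega}}
\newcommand{\bfSig}{\mathbf{\Sigma}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\rng}{\mathit{rng}}
\newcommand{\EQ}{\mathit{EQ}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\Nk}[1]{\mathbb{N}\langle#1\rangle}
\newcommand{\INu}{{\mathbb{N}_\infty}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
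\theorembodyfont{\normalfont}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Open Images of Kleene-Kreisel Spaces and\\
Cartesian Closed Categories of $\QCBZ$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every countable ordinal $\alpha\geq2$, each
non-empty $\bfSig^1_\alpha$-representable $\QCBZ$-space is an open
continuous image of the Kleene-Kreisel space $\Nk{\alpha}$. This
carries the description of quasi-Polish spaces as open images of the
Baire space over to spaces without a countable base. We then prove a
dichotomy for cartesian closed categories of $\QCBZ$-spaces that
contain a non-$T_1$ space. Either all objects are countably based and
core-compact, or the space of open sets of every projective
$\QCBZ$-space is a retract of an object. In the second case the
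category is unbounded in the Luzin hierarchy.
\end{abstract}

\section{Introduction}\label{in}

Computable Analysis \cite{wei00} handles a topological space through
an admissible representation, a well-behaved naming of its points by
elements of the Baire space $\calN$. The sequential spaces that can
be named in this way are the $\QCBZ$-spaces \cite{sch03}. They form a
cartesian closed category, which contains the Kleene-Kreisel spaces
$\Nk{0}=\omega$, $\Nk{k+1}=\omega^{\Nk{k}}$. Schr\"oder and Selivanov
\cite{ss1,ss2} stratified this category by the descriptive complexity
of representations. They were looking for subclasses wide enough for
applications and narrow enough for a descriptive set theory. Near the
bottom of their hierarchies lie the quasi-Polish spaces \cite{br},
which have such a theory but lack function spaces. The
\emph{projective} spaces, i.e.\ those in some level of the Luzin
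hierarchy, do have function spaces.

Two questions are basic for this programme. The first is whether
projective spaces have a structure theorem like that for quasi-Polish
spaces, which are (when non-empty) precisely the $T_0$-spaces that
are open continuous images of $\calN$ \cite{br}. No subspace of
$\calN$ can play this role in general, because open images of
countably based spaces are countably based. The second question is
whether function spaces really force one through the whole Luzin
hierarchy. They do in a category containing the discrete space
$\omega$ \cite[Proposition 8.2]{ss1}. They do not in the familiar
categories of $\omega$-continuous domains \cite{sm83,ju90}. To our
knowledge it was not known whether anything lies in between.

We answer the first question by showing that the Kleene-Kreisel
spaces take over the role of $\calN$. \emph{For $2\leq\alpha<\omega_1$,
every non-empty space in $\QCBZ(\bfSig^1_\alpha)$ is an open
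continuous image of $\Nk{\alpha}$} (Theorem~\ref{th:open}). No
separation axiom beyond $T_0$ is needed, and the type $\alpha$ is
optimal. This leads to a characterization of the projective spaces.
The same construction shows that every non-empty $\QCBZ$-space is an
open image of $\omega^Y$ for some $Y\subseteq\calN$.

We answer the second question for all categories with a non-$T_1$
object. \emph{Either every object is countably based and
core-compact, or the space $\calO(X)$ of open sets of every projective
space $X$ is a retract of an object} (Theorem~\ref{th:dich}). Thus a
single object that is not core-compact already forces the category to
contain all projective spaces as subspaces of its objects, and to be
unbounded in the Luzin hierarchy. Among the retract-closed categories
of this second kind there is a least one. For categories of
$T_1$-spaces the dichotomy is false.

The closest earlier results are the following. The non-empty
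$\bfSig^1_\alpha$-subsets of $\calN$ are the continuous images of
$\Nk{\alpha}$ \cite{ss1,ss2}, a fact with roots in \cite{kr59}. This
gives continuous surjections onto the spaces we consider, but says
nothing about openness. The complexity of bases of $\QCBZ$-spaces is
studied in \cite{bss,ho17,ho22}. In particular, Hoyrup \cite{ho17}
showed that $\calO(\calN\times\calO(\calN))$ is not a continuous image
of $\calN$, which is the first step of our unboundedness result in one
special case. In the other direction, de Brecht and Kawai \cite{bk}
showed that $\calO(\calO(X))$ is quasi-Polish whenever $X$ is, so
iterating $\calO$ alone need not raise complexity. Techniques borrowed
from elsewhere are credited where they are used.

Section~\ref{prelim} collects known facts and Section~\ref{technic}
contains the technical tools. Open images are treated in
Section~\ref{open}. Section~\ref{fans} isolates an obstruction to
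core-compactness, from which Section~\ref{categ} derives the
dichotomy. Section~\ref{con} lists some remaining questions.

\section{Notation and Preliminaries}\label{prelim}

\subsection{Notation}

We write $\calC$ for the Cantor space, $\IS$ for the Sierpinski space,
$\INu=\omega\cup\{\infty\}$ for the one-point compactification of
$\omega$, and $\Pomega$ for the power set of $\omega$ with the Scott
topology. The first $n$ terms of a sequence $x$ form $x^{<n}$. The
symbol $\cong$ denotes homeomorphism. An \emph{open image} of $Z$ is
the range of an open continuous surjection defined on $Z$.

The \emph{metric fan} is the Polish space $M=\{\infty\}\cup\omega^2$
in which the points $(i,n)$ are isolated and the sets
$\{\infty\}\cup\{(i,n)\mid i\geq i_0\}$ form a neighbourhood base at
$\infty$. We call $\{i\}\times\omega$ the $i$-th \emph{column} and
$\omega\times\{n\}$ the $n$-th \emph{row}.

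For an open set $G$ of a space we write $A\Subset G$ if every open
cover of $G$ has a finite subfamily covering $A$. The space is
\emph{core-compact} if each point of each open set $G$ has a
neighbourhood $A\Subset G$. For sober spaces this is the same as local
compactness \cite{g03}. A set is \emph{locally closed} if it is the
intersection of an open and a closed set.

\subsection{$\QCBZ$-Spaces}

A \emph{representation} of $X$ is a surjection $\delta\colon D\to X$
with $D\subseteq\calN$, and
$\EQ(\delta)=\{(p,p')\in D^2\mid\delta(p)=\delta(p')\}$. It is
\emph{admissible} if it is continuous and every continuous function
from a subspace of $\calN$ to $X$ factors continuously through it. A
\emph{$\QCBZ$-space} is a $T_0$-quotient of a countably based space.
All products and function spaces below are formed in the category
$\QCBZ$. We use the following facts without further mention
\cite{sch03,els,bss}.

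\begin{proposition}\label{p:basic}
\begin{description}
\item[\rm(1)] Every $\QCBZ$-space is sequential and hereditarily
 Lindel\"of, and has an admissible representation, which is a quotient
 map. Retracts and locally closed subspaces of $\QCBZ$-spaces are
 $\QCBZ$-spaces.
\item[\rm(2)] $\QCBZ$ is cartesian closed and has countable products
 and sums. Sequences in a product converge coordinatewise. We have
 $f_l\to f_\infty$ in $Y^X$ iff $(l,x)\mapsto f_l(x)$ is continuous on
 $\INu\times X$.
\item[\rm(3)] $\IS^X$ is the lattice $\calO(X)$ of open subsets of $X$
 with the Scott topology.
\end{description}
\end{proposition}

Every non-empty $\QCBZ$-space contains a \emph{sequentially dense}
sequence $\{\beta_j\}_j$, meaning that each point is a limit of a
sequence of points $\beta_j$. To obtain one, apply a continuous
representation to a dense sequence in its domain.

The map $\eta_X\colon X\to\calO(\calO(X))$,
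$\eta_X(x)=\{U\mid x\in U\}$, is continuous and satisfies
$\eta_X^{-1}(\eta_{\calO(X)}(U))=U$. Hence $\eta_X$ is a topological
embedding, and $\calO(X)$ is a retract of $\calO(\calO(\calO(X)))$.

\subsection{Hierarchies and Continuous Functionals}

The pointclasses $\bfSig^1_\alpha$, $\bfPi^1_\alpha$ for
$1\leq\alpha<\omega_1$ are those of \cite{ss2}. For finite $\alpha$
they are the usual projective classes. The $\bfSig^1_{\alpha+1}$-sets
are the projections of $\bfPi^1_\alpha$-sets. For a limit $\lambda$,
the $\bfSig^1_\lambda$-sets are the projections of countable
intersections of sets from lower levels. One puts $\Nk{0}=\omega$,
$\Nk{\alpha+1}=\omega^{\Nk{\alpha}}$ and
$\Nk{\lambda}=\prod_{\alpha<\lambda}\Nk{\alpha}$.

The class $\QCBZ(\Gamma)$ consists of the $\QCBZ$-spaces with an
admissible representation $\delta$ such that $\EQ(\delta)\in\Gamma$.
The larger class $\QTE(\Gamma)$ consists of all spaces with a quotient
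representation $\delta$ such that $\EQ(\delta)\in\Gamma$. The classes
$\QCBZ(\bfSig^1_k)$, $k<\omega$, form the \emph{Luzin hierarchy}, and
their members are the \emph{projective} spaces.

\begin{proposition}\cite{ss1,ss2}\label{p:known}
Let $1\leq\alpha<\omega_1$ and $1\leq k<\omega$.
\begin{description}
\item[\rm(1)] A non-empty subset of $\calN$ is $\bfSig^1_\alpha$ iff it
 is a continuous image of $\Nk{\alpha}$.
\item[\rm(2)] $\Nk{k}\in\QCBZ(\bfSig^1_k)$, but $\Nk{k+1}$ is not a
 continuous image of a $\bfSig^1_k$-subset of $\calN$.
\item[\rm(3)] The projective spaces are closed under retracts, finite
 sums, finite products and function spaces. Every $T_0$-space in
 $\QTE(\bfSig^1_k)$ is projective.
\item[\rm(4)] Every $\bfSig^1_k$-subspace of $\Pomega$ is in
 $\QCBZ(\bfSig^1_k)$.
\end{description}
\end{proposition}

The negative part of (2) is what the proof of
\cite[Theorem 7.7]{ss1} establishes.

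Call $X$ a \emph{factor} of a non-empty space $Z$ if
$Z\cong X\times X'$ for some $X'$. A factor is an open image, since the
projection of an open set is the union of its open slices.

\begin{lemma}\label{l:factor}
\begin{description}
\item[\rm(1)] If $W\neq\emptyset$, then $\omega^{W'}$ is a factor of
 $\omega^{W\times W'}$.
\item[\rm(2)] $\Nk{\alpha+1}^\omega\cong\Nk{\alpha+1}$ for all
 $\alpha$, and $\Nk{\alpha}\times\calN\cong\Nk{\alpha}$ for
 $\alpha\geq1$.
\item[\rm(3)] $\Nk{k}^{\INu}\cong\Nk{k}$ for all $k<\omega$.
\end{description}
\end{lemma}

{\bf Proof.} (1) Identify $\omega$ with the group $\mathbb{Z}$, put
$A=\mathbb{Z}^{W'}$ and fix $x\in W$. Then
$f\mapsto(f(x),f-f(x))$ is a homeomorphism from $A^W$ onto
$A\times\{f\in A^W\mid f(x)=0\}$.

(2) By (1) and the definition at limits, $\omega$ is a factor of each
$\Nk{\alpha}$. So $\Nk{\alpha}\times\omega\cong\Nk{\alpha}$, which
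gives the first claim. It follows that $\calN=\omega^\omega$ is a
factor of $\Nk{\alpha}$ for $\alpha\geq1$. Now use
$\calN^2\cong\calN$.

(3) The space $\omega^{\INu}$ is countably infinite and discrete, and
$(\omega^Y)^{\INu}\cong(\omega^{\INu})^Y$. $\Box$

\section{Main Technical Facts}\label{technic}

Throughout this section $Y$ is a non-empty $\QCBZ$-space with a
sequentially dense sequence $\{\beta_j\}_j$. Further,
$\varphi\colon Y\to\calC$ is a continuous function such that
$P=\calC\setminus\rng(\varphi)$ is non-empty. We call
$F\subseteq\omega^Y$ \emph{bounded} if
$\{w(y_m)\mid w\in F,\ m\in\omega\}$ is finite for every convergent
sequence $\{y_m\}_m$ in $Y$. Singletons are bounded.

The first fact uses the construction of \cite[Theorem 7.2]{ss1}, which
goes back to Kreisel \cite{kr59}. What we add is the compactness
property.

\begin{lemma}\label{l:rho}
There is a continuous surjection $\rho\colon\calC\times\omega^Y\to P$
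such that, whenever $\{w_l\mid l\in\omega\}$ is bounded and
$c_l\in\calC$, the sequence $\{\rho(c_l,w_l)\}_l$ has a subsequence
converging in $P$.
\end{lemma}

{\bf Proof.} For each initial segment $\sigma$ of an element of $P$,
choose $e_\sigma\in P$ extending $\sigma$. Say that $(c,w)$
\emph{passes test $m$} if $c^{<m}$ has an extension in $P$ and
\[
 c^{<w(\beta_j)}\neq\varphi(\beta_j)^{<w(\beta_j)}
 \quad\text{for all } j<m .
\]
This is a clopen condition. It always holds for $m=0$ and gets stronger
as $m$ grows. Let $\ell(c,w)\in\INu$ be the supremum of the tests
passed. Put $\rho(c,w)=c$ if $\ell(c,w)=\infty$, and otherwise put
$\rho(c,w)=e_\sigma$ with $\sigma=c^{<\ell(c,w)}$. If $(c,w)$ passes
test $m$, then $\rho(c,w)^{<m}=c^{<m}$. Moreover $\rho$ is locally
constant where $\ell$ is finite. So $\rho$ is continuous as a function
into $\calC$.

We claim that if $\{w_l\mid l\in\omega\}$ is bounded, $c_l\to c$ and
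$\ell(c_l,w_l)\to\infty$ in $\INu$, then $c\in P$. Let $y\in Y$. Choose
$\beta_{j_m}\to y$ and a number $K$ with $w_l(\beta_{j_m})\leq K$ for
all $l,m$. For fixed $m$ and large $l$ we have $c_l^{<K}=c^{<K}$ and
$j_m<\ell(c_l,w_l)$. Hence $c^{<K}\neq\varphi(\beta_{j_m})^{<K}$.
Letting $m\to\infty$ we get $c^{<K}\neq\varphi(y)^{<K}$. This proves
the claim.

For constant sequences the claim shows $\rng(\rho)\subseteq P$.
Conversely, for $c\in P$ the function
$w(y)=\min\{K\mid c^{<K}\neq\varphi(y)^{<K}\}$ is continuous and
$(c,w)$ passes all tests. So $\rho$ is onto $P$.

Finally, let $c_l,w_l$ be as in the statement. Pass to a subsequence
along which $c_l\to c$ and $\ell(c_l,w_l)$ is either a finite constant
or tends to $\infty$. In the first case $\rho(c_l,w_l)$ is eventually
constant. In the second case it converges to $c$, and $c\in P$ by the
claim. $\Box$

The second fact extracts a bounded sequence of functions from a single
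function. Any late term of this sequence can be prescribed by a small
change of the function.

\begin{lemma}\label{l:rows}
There are continuous functions
$w_n\colon\omega^{Y\times M}\to\omega^Y$, $n\in\omega$, such that:
\begin{description}
\item[\rm(1)] If $\{g_l\}_l$ converges, then
 $\{w_n(g_l)\mid n,l\in\omega\}$ is bounded.
\item[\rm(2)] For all $g\in\omega^{Y\times M}$ and $w\in\omega^Y$ there
 is a sequence $g^n\to g$ with $w_n(g^n)=w$ and $w_j(g^n)=w_j(g)$ for
 $j\neq n$.
\end{description}
\end{lemma}

{\bf Proof.} If $g_l\to g_\infty$ and $y_m\to y_\infty$, then there is
$K\in\omega$ such that
\begin{equation}\label{eq:K}
 g_l(y_m,(i,n))=g_l(y_m,\infty)
 \quad\text{for all } l,m\in\INu,\ i\geq K,\ n\in\omega .
\end{equation}
Otherwise there are counterexamples with $i\to\infty$. As $\INu$ is
compact, we may assume that their indices $l,m$ converge. This
contradicts the continuity of $(l,m,x)\mapsto g_l(y_m,x)$ on
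$\INu\times\INu\times M$. We may therefore define
\[
 w_n(g)(y)=\max\bigl(\{0\}\cup
   \{i\mid g(y,(i,n))\neq g(y,\infty)\}\bigr).
\]
By (\ref{eq:K}), along a convergent sequence of pairs $(g,y)$ only
finitely many values of $i$ matter. So $w_n(g)(y)$ is sequentially
continuous in $(g,y)$. Statement (1) also follows from (\ref{eq:K}).

For (2), let $g^n$ agree with $g$ except on the $n$-th row, where
\[
 g^n(y,(i,n))=\begin{cases}
  g(y,\infty)+1&\text{if } i=w(y),\\
  g(y,\infty)&\text{otherwise.}\end{cases}
\]
Put $g^\infty=g$. The required equations are clear, so it remains to
check that $(n,y,x)\mapsto g^n(y,x)$ is continuous on
$\INu\times Y\times M$. Let $(n_l,y_l,x_l)\to(n,y,x)$.

Suppose $x\neq\infty$, so that eventually $x_l=x$. If $n<\infty$,
convergence of the values follows from the continuity of $g$ and $w$.
If $n=\infty$, then eventually $x$ is outside row $n_l$, and it follows
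from the continuity of $g$.

Suppose $x=\infty$. The numbers $w(y_l)$ are bounded, so by
(\ref{eq:K}) we eventually have
$g^{n_l}(y_l,x_l)=g(y_l,\infty)=g(y,\infty)$, whether or not $x_l$ is
in row $n_l$. $\Box$

Together the two lemmas give our main tool.

\begin{proposition}\label{p:sample}
Let $S=\calC^\omega\times\omega^{Y\times M}$. There are continuous
functions $\pi_n\colon S\to P$, $n\in\omega$, such that:
\begin{description}
\item[\rm(1)] If $\{s_l\}_l$ converges and $\{n_l\}_l$ is arbitrary,
 then $\{\pi_{n_l}(s_l)\}_l$ has a subsequence converging in $P$.
\item[\rm(2)] For all $s\in S$ and $e\in P$ there is a sequence
 $s^n\to s$ with $\pi_n(s^n)=e$ and $\pi_j(s^n)=\pi_j(s)$ for
 $j\neq n$.
\end{description}
\end{proposition}

{\bf Proof.} Put $\pi_n(\{c_j\}_j,g)=\rho(c_n,w_n(g))$. Then (1) follows
from Lemmas~\ref{l:rho} and~\ref{l:rows}(1). For (2), write
$e=\rho(c,w)$. Obtain $s^n$ from $s=(\{c_j\}_j,g)$ by replacing $c_n$
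with $c$ and $g$ with the function $g^n$ of Lemma~\ref{l:rows}(2).
$\Box$

We also need a way to parametrize finite sets of numbers.

\begin{lemma}\label{l:finite}
One can assign to each $u\in\omega^M$ a finite set
$I(u)\subseteq\omega$ so that:
\begin{description}
\item[\rm(1)] For each $n$, the set $\{u\mid n\in I(u)\}$ is clopen.
\item[\rm(2)] If $\{u_l\}_l$ converges, then the sets $I(u_l)$ have
 bounded size.
\item[\rm(3)] For each $u$ there is a sequence $u^n\to u$ with
 $I(u^n)=I(u)\cup\{n\}$.
\end{description}
\end{lemma}

{\bf Proof.} Let $n\in I(u)$ iff, for some $i$, $n$ is the least number
with $u(i,n)\neq u(\infty)$. Each column contributes at most one
element. By (\ref{eq:K}) for a one-point space $Y$, along a convergent
sequence only the columns below some $K$ contribute. This gives
finiteness and (2). It also gives (1), because along the sequence the
condition $n\in I(u)$ depends on finitely many values of $u$.

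For (3), take a column $K$ on which $u$ equals $u(\infty)$, and change
$u$ only at $(K,n)$ to get $u^n$. A convergent sequence in $M$ contains
only finitely many points of column $K$, so $u^n\to u$. $\Box$

The last fact is a form of the Arzel\`a-Ascoli theorem. It is used in
Section~\ref{categ}.

\begin{lemma}\label{l:ascoli}
Let $\{w_l\}_l$ be a sequence in $\omega^Y$ such that
$\{w_l\circ s\mid l\in\omega\}$ is finite for every continuous
$s\colon\INu\to Y$. Then $\{w_l\}_l$ has a convergent subsequence.
\end{lemma}

{\bf Proof.} By hypothesis, for each $s$ there is $m_s$ such that
\begin{equation}\label{eq:equi}
 w_l(s(m))=w_l(s(\infty))\quad\text{for all $l$ and all } m\geq m_s .
\end{equation}
Also, $\{w_l(y)\mid l\in\omega\}$ is finite for each $y$. So we may pass
to a subsequence such that $\{w_l(\beta_j)\}_l$ is eventually constant
for every $j$. By sequential density and (\ref{eq:equi}),
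$\{w_l(y)\}_l$ is then eventually constant for every $y$, with value
$w(y)$, say. Equation (\ref{eq:equi}) passes to $w$, so $w$ is
continuous. If $l_m\to\infty$ and $y_m\to y$, then (\ref{eq:equi})
gives $w_{l_m}(y_m)=w_{l_m}(y)=w(y)$ for large $m$. Hence $w_l\to w$.
$\Box$

\section{Open Images of Kleene-Kreisel Spaces}\label{open}

A quotient representation may fail to be open because points close to
$\delta(p)$ may have names only near other names of $\delta(p)$. We
repair this by letting a name jump finitely many times. A jump at stage
$n$ leads from the current name to one that agrees, up to precision
$n$, with an approximately equivalent name. Late jumps make the map
open, and the compactness in Proposition~\ref{p:sample} keeps it
continuous. Attaching new convergent sequences again and again at every
point is an idea familiar from the space of Arhangel'skii and Franklin
\cite{af}.

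\begin{theorem}\label{th:general}
Let $Y$, $\varphi$ and $P$ be as in Section~\ref{technic}. Let
$\delta\colon D\to X$ be a quotient representation such that
$\EQ(\delta)$ is a continuous image of $P$. Then there is a function
$p\colon\omega^{Y\times\calN}\to D$, which is a pointwise limit of
continuous functions, such that $\delta p$ is an open continuous
surjection onto $X$.
\end{theorem}

{\bf Proof.} Let $e\mapsto(a(e),b(e))$ be a continuous surjection from
$P$ onto $\EQ(\delta)$. Then $f=a\rho$ is a continuous surjection from
$\calC\times\omega^Y$ onto $D$. Put
\[
 T=S\times\omega^M\times(\calC\times\omega^Y)^\omega .
\]

First we check that $T$ is a factor of $Z=\omega^{Y\times\calN}$. By the
Alexandrov-Urysohn theorem \cite[Theorem 7.7]{ke95},
$\calN\cong\calN\times M$. So by Lemma~\ref{l:factor}(1), the spaces
$\omega^{Y\times M}$, $\omega^M$, $\omega^Y$ and $\omega$ are factors of
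$Z$. So is the two-point discrete space, being a factor of $\omega$.
Since $T$ is a countable product of such spaces, it is a factor of
$Z^\omega$, and $Z^\omega\cong Z$ because $\omega\times\calN\cong\calN$.
It therefore suffices to construct $p$ on $T$.

Let $t=(s,u,\{v_j\}_j)\in T$. Put $p_0(t)=f(v_0)$ and
$r_n(t)=f(v_{n+1})$. Say that $t$ \emph{jumps at stage $n$} if
\begin{equation}\label{eq:jump}
 n\in I(u),\qquad a(\pi_n(s))^{<n}=p_n(t)^{<n},\qquad
 b(\pi_n(s))^{<n}=r_n(t)^{<n}.
\end{equation}
Put $p_{n+1}(t)=r_n(t)$ in this case, and $p_{n+1}(t)=p_n(t)$ otherwise.
By induction, (\ref{eq:jump}) is a clopen condition and each
$p_n\colon T\to D$ is continuous. As $I(u)$ is finite, $p_n(t)$ is
eventually constant. Let $p(t)$ be its final value and let
$q=\delta p$. If all $v_j$ are equal, then $p(t)=f(v_0)$. So $q$ is
surjective.

\smallskip
Next we show that $q$ is continuous. Let $t_l\to t$, and denote the
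first two components of $t_l$ by $s_l,u_l$. It suffices to show that
every subsequence has a further subsequence along which
$q(t_l)\to q(t)$. Choose $N$ above all elements of $I(u)$. Then
\[
 p_N(t_l)\to p_N(t)=p(t).
\]
By Lemma~\ref{l:finite}(2), we may assume that all $t_l$ make the same
number $m$ of jumps at stages $\geq N$. If $m=0$, we are done. Otherwise
let $n_l^1<\dots<n_l^m$ be these stages. By Lemma~\ref{l:finite}(1),
$n_l^1\to\infty$. By Proposition~\ref{p:sample}(1), we may assume that
\[
 \pi_{n_l^i}(s_l)\to e^i\in P\qquad\text{for } i=1,\dots,m .
\]
Let $x_l^0=p_N(t_l)$, and let $x_l^i$ be the name reached by the $i$-th
of these jumps, so that $x_l^m=p(t_l)$. Since $n_l^i\to\infty$,
condition (\ref{eq:jump}) yields
\[
 x_l^{i-1}\to a(e^i)\quad\text{and}\quad x_l^i\to b(e^i).
\]
Limits in $\calN$ are unique, so $p(t)=a(e^1)$ and $b(e^i)=a(e^{i+1})$
for $i<m$. As $\delta a=\delta b$, we get $\delta(b(e^m))=q(t)$.
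Finally, $p(t_l)\to b(e^m)$ in $D$, whence $q(t_l)\to q(t)$.

\smallskip
It remains to show that $q$ is open. Let $V\subseteq T$ be open. Since
$\delta$ is a quotient map, it suffices to show that
$A=\delta^{-1}(q(V))$ is open in $D$. Let $x\in A$. Choose
$t=(s,u,\{v_j\}_j)\in V$ with $q(t)=\delta(x)$, and choose $e\in P$ with
$a(e)=p(t)$ and $b(e)=x$. Let $N$ be above all elements of $I(u)$.

Suppose that $x$ is not an interior point of $A$. Then for each
$n\geq N$ there is $x_n\in D\setminus A$ with $x_n^{<n}=x^{<n}$. Obtain
$t^n$ from $t$ by three replacements:
\begin{itemize}
\item replace $s$ by $s^n$ from Proposition~\ref{p:sample}(2) for the
 element $e$;
\item replace $u$ by $u^n$ from Lemma~\ref{l:finite}(3);
\item replace $v_{n+1}$ by an $f$-preimage of $x_n$.
\end{itemize}
Then $t^n\to t$. The data used before stage $n$ are unchanged, so
$p_n(t^n)=p_n(t)=p(t)=a(e)$. Hence $t^n$ satisfies (\ref{eq:jump}) at
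stage $n$ and jumps to $x_n$. It makes no later jump, because $n$ is
the largest element of $I(u^n)$. So $q(t^n)=\delta(x_n)$. For large $n$
we have $t^n\in V$ and therefore $x_n\in A$, a contradiction. $\Box$

Our first main result follows.

\begin{theorem}\label{th:open}
Let $2\leq\alpha<\omega_1$. Every non-empty space in
$\QTE(\bfSig^1_\alpha)$, and in particular every non-empty space in
$\QCBZ(\bfSig^1_\alpha)$, is an open image of $\Nk{\alpha}$.
\end{theorem}

{\bf Proof.} Let $\delta$ be a quotient representation with
$\EQ(\delta)\in\bfSig^1_\alpha$. Regard $\calN^3$ as a proper
$G_\delta$-subset of $\calC$.

If $\alpha=\beta+1$, then $\EQ(\delta)$ is the projection of a
$\bfPi^1_\beta$-set $P\subseteq\calN^3$. The set $\calC\setminus P$ is
non-empty and $\bfSig^1_\beta$. By Proposition~\ref{p:known}(1) it is a
continuous image of $Y=\Nk{\beta}$. By Lemma~\ref{l:factor}(2),
$\omega^{Y\times\calN}\cong\Nk{\alpha}$.

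If $\alpha$ is a limit, then $\EQ(\delta)$ is the projection of a set
$P\subseteq\calN^3$ such that $\calC\setminus P$ is a union of non-empty
sets $B_n\in\bfSig^1_{\alpha_n}$, where
$1\leq\alpha_0<\alpha_1<\dots<\alpha$. So $\calC\setminus P$ is a
continuous image of the sum $Y=\bigsqcup_n\Nk{\alpha_n}$. The space
$\omega^{Y\times\calN}\cong\prod_n\Nk{\alpha_n+1}$ is a factor of
$\Nk{\alpha}$.

In both cases Theorem~\ref{th:general} applies. $\Box$

\begin{remark}
The theorem fails for $\alpha=1$: the space of rationals is in
$\QCBZ(\bfSig^1_1)$ but is not quasi-Polish. The type cannot be
lowered either. Indeed, by Proposition~\ref{p:known}(2), the space
$\Nk{k}\in\QCBZ(\bfSig^1_k)$ is not even a continuous image of
$\Nk{k-1}$ for $k\geq2$. The same holds at infinite successor levels,
by Cantor's diagonal argument, and at limit levels, by
Proposition~\ref{p:known}(1) and the strictness of the hierarchy of
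sets.
\end{remark}

For the converse, fix an admissible representation $\gamma$ of $\Nk{k}$
with $\dom(\gamma)\in\bfSig^1_k$. Say that a surjection $q$ defined on
$\Nk{k}$ has a \emph{$\bfSig^1_k$-kernel} if
$\EQ(q\gamma)\in\bfSig^1_k$.

\begin{corollary}\label{c:char}
Let $X$ be a non-empty $T_0$-space and $2\leq k<\omega$.
\begin{description}
\item[\rm(1)] $X\in\QTE(\bfSig^1_k)$ iff there is an open continuous
 surjection $\Nk{k}\to X$ with a $\bfSig^1_k$-kernel. Hence $X$ is
 projective iff this holds for some $k$.
\item[\rm(2)] If $X$ is countably based, then $X$ is an open image of
 $\Nk{k}$ iff $X$ is homeomorphic to a $\bfSig^1_k$-subspace of
 $\Pomega$.
\item[\rm(3)] $X$ is a $\QCBZ$-space iff $X$ is an open image of
 $\omega^W$ for some $W\subseteq\calN$.
\end{description}
\end{corollary}

{\bf Proof.} (1) If $q$ is such a surjection, then $q\gamma$ is a
quotient representation. Conversely, take $q=\delta p$ as constructed
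above. The function $p\gamma$ is a pointwise limit of continuous
functions. So its graph is Borel relative to
$\dom(\gamma)\times\calN$, and hence $\bfSig^1_k$. The set
$\EQ(q\gamma)$ arises from this graph and $\EQ(\delta)$ by conjunction
and existential quantification over $\calN$, so it is $\bfSig^1_k$. For
the last sentence use Proposition~\ref{p:known}(3).

(2) One direction follows from Proposition~\ref{p:known}(4) and
Theorem~\ref{th:open}. For the other, let $X\subseteq\Pomega$ be the
range of a continuous function $q$ on $\Nk{k}$. Equality on $\Pomega$
is $\bfPi^0_2$ \cite{br}, so the graph of $q\gamma$ is $\bfSig^1_k$ in
$\calN\times\Pomega$. Its projection $X$ is therefore $\bfSig^1_k$.

(3) Open images are quotients, which gives one direction. For the
other, let $\delta$ be an admissible representation of $X$ and let
$P\subsetneq\calC$ be a homeomorphic copy of $\EQ(\delta)$. Apply
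Theorem~\ref{th:general} to the inclusion of $Y=\calC\setminus P$ in
$\calC$, and let $W$ be a copy of $Y\times\calN$. $\Box$

\section{Fans and Core-Compactness}\label{fans}

The metric fan is the classical test space for local compactness of
metrizable spaces. In this section we adapt it to $\QCBZ$-spaces.

\begin{definition}
A \emph{fan} in a space $X$ consists of an open set $G$, a continuous
function $m\colon M\to G$ and open sets $G_{i,n}$ such that, for all
$i,n\in\omega$,
\[
 G_{i,n}\subseteq G_{i,n+1},\qquad \bigcup_{n'}G_{i,n'}=G,\qquad
 m(i,n)\notin G_{i,n}.
\]
\end{definition}

Part (2) of the next result is modelled on the known fact that
coPolish spaces have countably based spaces of open sets; see
\cite{sch04,bps}.

\begin{proposition}\label{p:nofan}
Let $X$ be a $\QCBZ$-space without a fan.
\begin{description}
\item[\rm(1)] If $X$ is countably based, then $X$ is core-compact.
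\item[\rm(2)] $\calO(X)$ is countably based.
\end{description}
\end{proposition}

{\bf Proof.} Let $G$ be open and $x\in G$. Let $A_i\subseteq G$ be sets
such that every neighbourhood of $x$ contains almost all $A_i$. We claim
that $A_i\Subset G$ for some $i$. Otherwise, as $G$ is Lindel\"of, for
each $i$ there are increasing open sets $G_{i,n}$ with union $G$, none
of which contains $A_i$. Choosing $m(i,n)\in A_i\setminus G_{i,n}$ and
$m(\infty)=x$ gives a fan. This proves the claim. Applied to a
decreasing neighbourhood base, it proves (1).

For (2), let $\delta$ be a quotient representation of $X$. For a finite
sequence $\sigma$, let $B_\sigma$ be the set of points with a name
extending $\sigma$. Say that $\{\sigma_i\}_i$ \emph{covers} an open set
$W$ if every name of a point of $W$ extends some $\sigma_i$. By the
claim, the sequences $\sigma$ with $B_\sigma\Subset W$ cover $W$. We use
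the following observation twice.
\begin{quote}
$(*)$ Let $\{\sigma_i\}_i$ cover $W$, and let
$V_j\supseteq B_{\sigma_0}\cup\dots\cup B_{\sigma_j}$ be open. Then the
sets $W_r=W\cap\bigcap_{j\geq r}V_j$ are open and increase to $W$.
\end{quote}
Indeed, on names extending $\sigma_i$, the set $\delta^{-1}(W_r)$
coincides with the open set
$\delta^{-1}(W\cap\bigcap_{r\leq j<i}V_j)$. So $\delta^{-1}(W_r)$ is
open, and hence so is $W_r$. Moreover
$W\cap B_{\sigma_i}\subseteq W_i$.

For $A\subseteq X$ let $\calU_A=\{W\in\calO(X)\mid A\Subset W\}$. This is
an upper set, and we show that it is Scott open. Let $A\Subset W$, where
$W\neq\emptyset$ is the union of a directed family $\mathcal{D}$ of open
sets. Enumerate as $\{\sigma_i\}_i$ the sequences $\sigma$ with
$B_\sigma\Subset W'$ for some $W'\in\mathcal{D}$. They cover $W$.

There is a number $j$ such that every open set containing
$B_{\sigma_0}\cup\dots\cup B_{\sigma_j}$ contains $A$. For otherwise we
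could choose the sets $V_j$ in $(*)$ with $A\not\subseteq V_j$, whereas
$A\Subset W$ gives $A\subseteq W_r\subseteq V_r$ for some $r$. Now choose
$W'\in\mathcal{D}$ with $B_{\sigma_i}\Subset W'$ for all $i\leq j$. Then
$A\Subset W'$, as required.

Finally, we show that the finite intersections of the sets
$\calU_{B_\sigma}$ form a base. Let $\calU$ be Scott open and
$W\in\calU$. We may assume $W\neq\emptyset$, since otherwise
$\calU=\calO(X)$. Enumerate as $\{\sigma_i\}_i$ the sequences $\sigma$
with $B_\sigma\Subset W$. Suppose that for each $j$ there is
$V_j\in\bigcap_{i\leq j}\calU_{B_{\sigma_i}}$ with $V_j\notin\calU$. By
$(*)$, some $W_r$ is in $\calU$. Then $V_r\in\calU$, a contradiction.
$\Box$

\section{Cartesian Closed Categories of $\QCBZ$-Spaces}\label{categ}

By a \emph{cartesian closed subcategory} of $\QCBZ$ we mean a full
subcategory that is closed, up to homeomorphism, under the finite
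products and exponentials of $\QCBZ$. Here is our second main result.

\begin{theorem}\label{th:dich}
Let $\sfC$ be a cartesian closed subcategory of $\QCBZ$ with an object
that is not $T_1$. Then exactly one of the following holds.
\begin{description}
\item[\rm(1)] Every object of $\sfC$ is countably based and
 core-compact.
\item[\rm(2)] For every projective space $X$, the space $\calO(X)$ is a
 retract of an object of $\sfC$.
\end{description}
In case {\rm(2)}, every projective space is homeomorphic to a subspace
of an object of $\sfC$. Moreover, for each $k$ some object of $\sfC$ is
not a continuous image of a $\bfSig^1_k$-subset of $\calN$. In
particular, $\sfC$ is contained in no level of the Luzin hierarchy.
\end{theorem}

The proof is based on three lemmas. Let $\sfR$ be the class of retracts
of objects of $\sfC$. It is closed under retracts, finite products and
exponentials. It contains $\IS$, because $\IS$ is a retract of every
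$T_0$-space that is not $T_1$.

The class $\sfR$ need not contain any non-trivial Hausdorff space. So
we track spaces through their lattices of open sets, and put
\[
 \sfE=\{X\in\QCBZ\mid\calO(X)\in\sfR\}.
\]
Clearly $\sfR\subseteq\sfE$. The first lemma collects standard
retractions; compare \cite[Section 2.1]{ho17}.

\begin{lemma}\label{l:closure}
\begin{description}
\item[\rm(1)] $\sfE$ is closed under retracts, locally closed subspaces
 and $T_0$ open images.
\item[\rm(2)] If $X,Y\in\sfE$, then $X\times Y\in\sfE$, that is,
 $\calO(X)^Y\in\sfR$.
\end{description}
\end{lemma}

{\bf Proof.} (1) In each case the new lattice is a retract of $\calO(X)$
by Scott-continuous maps. For retracts, take preimages. Let
$D=G\cap F$ with $G$ open and $F$ closed in $X$. Then the restriction
$\calO(X)\to\calO(D)$ has the section $W\mapsto W\cup(G\setminus F)$.
For an open continuous surjection $q$, the map $V\mapsto q(V)$ has the
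section $U\mapsto q^{-1}(U)$.

(2) The space $\calO(X\times Y)\cong\calO(X)^Y\cong\calO(Y)^X$ is a
retract of
\[
 \calO(\calO(\calO(Y)))^X\cong\calO(X)^{\calO(\calO(Y))},
\]
which belongs to $\sfR$. $\Box$

\begin{lemma}\label{l:start}
Suppose that some $X\in\sfR$ has a fan. Then $\calC\in\sfE$ and
$M\in\sfE$. Moreover, $L=\calO(\calO(X))$ has a fan, and $L^H\in\sfR$
for all $H\in\sfE$.
\end{lemma}

{\bf Proof.} Let $(G,m,\{G_{i,n}\})$ be the fan. No $G_{0,n}$ equals
$G$, so there are open sets $U_0\subsetneq U_1\subsetneq\cdots$ in $X$.
Choose $x_j\in U_{j+1}\setminus U_j$. In $X\times\calO(X)$ consider the
points and open sets
\[
 z_j=(x_j,U_{j+1}),\qquad V_n=U_{n+1}\times\{W\mid x_n\in W\}.
\]
We have $z_j\in V_n$ iff $j\leq n$ and $n\leq j$. So the maps
$A\mapsto\bigcup_{n\in A}V_n$ and $V\mapsto\{j\mid z_j\in V\}$ make
$\Pomega$ a retract of $\calO(X\times\calO(X))\in\sfR$. Let $\{C_j\}_j$
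enumerate the clopen subsets of $\calC$. The maps
$U\mapsto\{j\mid C_j\subseteq U\}$ and $A\mapsto\bigcup_{j\in A}C_j$ make
$\calO(\calC)$ a retract of $\Pomega$. Hence $\calC\in\sfE$.

Let $K=\{\infty\}\cup(\omega\times\INu)$ be the one-point
compactification of $\omega\times\INu$. It contains $M$ as a subspace.
It embeds in $\calC$ as a closed set, so $K\in\sfE$. Remove from
$K\times G$ all the open sets
\[
 \{(i,j)\mid n\leq j\leq\infty\}\times G_{i,n}\qquad(i,n\in\omega).
\]
What remains is a locally closed subspace $D$ of $K\times X$. The first
projection maps $D$ into $M$, because $\bigcup_nG_{i,n}=G$. It has the
continuous section $z\mapsto(z,m(z))$. So $M\in\sfE$ by
Lemma~\ref{l:closure}.

A fan in $L$ is given by $\eta_Xm$ together with the open sets
$\{\calU\mid G\in\calU\}$ and $\{\calU\mid G_{i,n}\in\calU\}$. The
covering condition holds because each $\calU\in L$ is Scott open. The
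last claim follows from Lemma~\ref{l:closure}(2), as $\calO(X)\in\sfE$.
$\Box$

For a non-empty $\QCBZ$-space $Y$, let
$H(Y)=\{\infty\}\cup(\omega\times Y)$. Here $\omega\times Y$ is an open
subspace, and the sets $\{\infty\}\cup\{(i,y)\mid i\geq i_0\}$ form a
neighbourhood base at $\infty$. Thus $H(\omega)=M$.

The space $H(Y)$ is sequential, and it is a retract of
$\INu\times Y^\omega$. The retraction sends $(i,\{y_j\}_j)$ to $(i,y_i)$
if $i<\infty$, and to $\infty$ otherwise. For the section, fix
$y^*\in Y$. Send $(i,y)$ to $i$ paired with the sequence that has $y$ in
place $i$ and $y^*$ elsewhere, and send $\infty$ to $\infty$ paired with
the constant sequence $y^*$.

The next lemma is the step that raises the type. For a continuous
$f\colon H(Y)\to L$, the open condition $f(\infty)\in G$ forces
$f(i,y)\in G$ for some $i$ and \emph{all} $y\in Y$. It thereby certifies
a statement universally quantified over $Y$.

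\begin{lemma}\label{l:step}
Let $L$ be a $\QCBZ$-space with a fan, let $k<\omega$ and let
$Y=\Nk{k}$. Then $\Nk{k+1}$ is a retract of a locally closed subspace of
$\calC\times L^{H(Y)}$.
\end{lemma}

{\bf Proof.} Let $(G,m,\{G_{i,n}\})$ be the fan. By
Lemma~\ref{l:factor}(3), there is a homeomorphism $y\mapsto s_y$ from
$Y$ onto $Y^{\INu}$. Identify $\omega^{\INu}$ with $\omega$, and define
a continuous function
\[
 \mu\colon\omega^Y\times Y\to\omega,\qquad \mu(w,y)=w\circ s_y .
\]
By Lemma~\ref{l:ascoli}, a sequence $\{w_l\}_l$ has a convergent
subsequence provided that $\sup_l\mu(w_l,y)<\infty$ for each $y$.
Evaluation on a dense sequence, followed by an embedding of $\calN$ in
$\calC$, gives a continuous injection $\iota\colon\omega^Y\to\calC$.

Let $\Omega$ be the open set of pairs
$(c,f)\in\calC\times L^{H(Y)}$ with $f(\infty)\in G$. Let $D$ be the set
of those $(\iota(w),f)\in\Omega$ that satisfy
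\begin{equation}\label{eq:D}
 f(i,y)\in G_{i,n}\ \Longrightarrow\ \mu(w,y)\leq n
 \qquad\text{for all } i,n\in\omega,\ y\in Y .
\end{equation}

Suppose that $(\iota(w_l),f_l)\in D$ and
$(\iota(w_l),f_l)\to(c,f)\in\Omega$. If $f(i,y)\in G_{i,n}$, then
$f_l(i,y)\in G_{i,n}$ for almost all $l$. So
\begin{equation}\label{eq:lim}
 f(i,y)\in G_{i,n}\ \Longrightarrow\ \mu(w_l,y)\leq n
 \text{ for almost all } l .
\end{equation}
As $f(\infty)\in G$, there is $i$ with $f(i,y)\in G$ for all $y$. For
each $y$ we then have $f(i,y)\in G_{i,n}$ for some $n$, so
$\sup_l\mu(w_l,y)<\infty$ by (\ref{eq:lim}).

Hence every subsequence of $\{w_l\}_l$ has a convergent subsequence. Its
limit $w$ satisfies $\iota(w)=c$, so $w$ is independent of the
subsequence. Therefore $w_l\to w$. By (\ref{eq:lim}) and the continuity
of $\mu$, the pair $w,f$ satisfies (\ref{eq:D}), so $(c,f)\in D$. This
shows both that $D$ is closed in the sequential space $\Omega$ and that
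the map $(\iota(w),f)\mapsto w$ is continuous on $D$.

To get a section, define $f_w(i,y)=m(i,\mu(w,y))$ and
$f_w(\infty)=m(\infty)$. This is sequentially continuous on
$\omega^Y\times H(Y)$, because $m(i,n)\to m(\infty)$ as $i\to\infty$,
uniformly in $n$. If $n\leq\mu(w,y)$, then $f_w(i,y)\notin G_{i,n}$.
So (\ref{eq:D}) holds for $f_w$, and $w\mapsto(\iota(w),f_w)$ is a
continuous section. $\Box$

We can now prove Theorem~\ref{th:dich}.

{\bf Proof.} Suppose first that no member of $\sfR$ has a fan, and let
$X\in\sfC$. Proposition~\ref{p:nofan}(2), applied to $\calO(X)\in\sfR$,
shows that $\calO(\calO(X))$ is countably based. Hence so is its
subspace $X$. By Proposition~\ref{p:nofan}(1), $X$ is core-compact. So
(1) holds.

Now suppose that some member of $\sfR$ has a fan, and take $L$ as in
Lemma~\ref{l:start}. We show by induction that $H(\Nk{k})\in\sfE$ and
$\Nk{k+1}\in\sfE$ for all $k<\omega$. To start, $H(\Nk{0})=M\in\sfE$.
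If $H(\Nk{k})\in\sfE$, then $L^{H(\Nk{k})}\in\sfR$, and
Lemmas~\ref{l:step} and~\ref{l:closure} give $\Nk{k+1}\in\sfE$. The
space $H(\Nk{k+1})$ is a retract of
\[
 \INu\times\Nk{k+1}^\omega\cong\INu\times\Nk{k+1},
\]
and $\INu$ is a closed subspace of $\calC$. So $H(\Nk{k+1})\in\sfE$,
which completes the induction.

By Theorem~\ref{th:open}, every non-empty projective space is an open
image of some $\Nk{k+1}$, so it belongs to $\sfE$. The empty space
belongs to $\sfE$ trivially. So (2) holds.

Assume (2). A projective space $X$ embeds in $\calO(\calO(X))$, which is
in $\sfR$ because $\calO(X)$ is projective. So $X$ embeds in an object
of $\sfC$. Since $\Nk{2}$ is not countably based \cite{bss}, (1) fails.
In particular, we are in the case where $\sfR$ contains a space with a
fan.

Finally, fix $k\geq1$. The class of continuous images of
$\bfSig^1_k$-subsets of $\calN$ is closed under retracts, locally closed
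subspaces and products with $\calC$. If it contained $\sfC$, it would
contain $L^{H(\Nk{k})}$. By Lemma~\ref{l:step} it would then contain
$\Nk{k+1}$, contradicting Proposition~\ref{p:known}(2). $\Box$

The first consequence identifies the least category of the second kind.
Let $\sfL$ be the full subcategory of all retracts of the spaces
$\calO(\Nk{k})$, $k<\omega$.

\begin{corollary}\label{c:least}
$\sfL$ is a cartesian closed category of projective spaces and contains
$\calO(X)$ for every projective $X$. It is the least cartesian closed
subcategory of $\QCBZ$ that is closed under retracts, has a non-$T_1$
object, and does not consist of countably based core-compact spaces.
\end{corollary}

{\bf Proof.} By Theorem~\ref{th:open} and the proof of
Lemma~\ref{l:closure}(1), $\sfL$ consists of the retracts of the spaces
$\calO(X)$ with $X$ projective. It is cartesian closed by
Proposition~\ref{p:known}(3), since
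\[
 \calO(X)\times\calO(Y)\cong\calO(X\sqcup Y)
 \quad\text{and}\quad
 \calO(X)^{\calO(Y)}\cong\calO(X\times\calO(Y)).
\]
The rest is Theorem~\ref{th:dich}. $\Box$

The second consequence is a gap: starting from quasi-Polish spaces, one
cannot stop at an intermediate level.

\begin{corollary}\label{c:gap}
Let $\sfC$ be the cartesian closed subcategory generated by a family of
quasi-Polish spaces, not all of them $T_1$. Then either all objects of
$\sfC$ are locally compact quasi-Polish spaces, or $\sfC$ is contained
in no level of the Luzin hierarchy.
\end{corollary}

{\bf Proof.} Assume case (1) of Theorem~\ref{th:dich}. Quasi-Polish
spaces are sober and closed under finite products \cite{br}, so every
quasi-Polish object of $\sfC$ is locally compact. If $X,Y$ are
quasi-Polish and $X$ is locally compact, then $Y^X$ is quasi-Polish
\cite[Theorem 16.3]{bgjl}. Now use induction on the construction of the
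objects. $\Box$

\begin{remark}
Products play an essential role. By \cite{bk}, the spaces $\calN$,
$\calO(\calN)$, $\calO(\calO(\calN)),\dots$ stay within one level of the
Luzin hierarchy. By Theorem~\ref{th:dich}, the cartesian closed category
generated by $\calO(\calN)$ alone is unbounded in it.
\end{remark}

\begin{remark}
The non-$T_1$ object cannot be dispensed with. Cook \cite{co67}
constructed a non-degenerate indecomposable metric continuum into which
every continuous map from a subcontinuum is constant or the inclusion.
Let $X$ be one of its composants. Then $X$ is an increasing union of a
sequence of continua, and it is dense with dense complement. So $X$ is
connected and $\sigma$-compact, but not locally compact.

Every continuous self-map of $X$ is constant or the identity, whence
$X^X\cong X\sqcup1$. As $X$ is connected, $(-)^X$ preserves finite sums.
So the finite sums of finite powers of $X$ form a cartesian closed
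subcategory of $\QCBZ$. Its objects are $\sigma$-compact and metrizable,
and it satisfies neither (1) nor (2) of Theorem~\ref{th:dich}.
\end{remark}

\section{Conclusion}\label{con}

The Kleene-Kreisel spaces are to the projective $\QCBZ$-spaces what the
Baire space is to the quasi-Polish spaces. Moreover, in the presence of
a non-$T_1$ space, the whole Luzin hierarchy is unavoidable once a
cartesian closed category leaves the countably based core-compact
spaces.

Some questions remain. We have not classified the categories in case (1)
of Theorem~\ref{th:dich}, and we do not know whether there is a fixed
type level at which it is always decided which case a given space
generates. It would also be useful to have an effective version of
Theorem~\ref{th:open}, with a computable and effectively open map.

\end{document}
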